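\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}
\DeclareMathOperator{\gap}{gap}
\title{Noncrossing Longest Paths and Cycles on a Polynomial Grid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A longest spanning path or cycle on a planar point set tends to cross itself. Nevertheless, Aloupis et al.\ (Graphs and Combinatorics, 2025) found point sets of every size on which it is unique and noncrossing. Their construction uses numbers that are doubly exponentially small in the number $n$ of points.

We show that polynomial precision is enough. For every $n$, we construct $n$ points in general position on an integer grid of side $O(n^{35})$ whose longest spanning path is unique and noncrossing, and we do the same for spanning cycles and perfect matchings. Each coordinate has $O(\log n)$ bits, which is optimal up to a constant factor. For even $n$, one point set serves for both the path and the cycle.
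\end{abstract}

\section{Introduction}

Length and planarity are competing goals for a geometric graph. Two opposite sides of a convex quadrilateral are together shorter than its diagonals, so one can often lengthen a path, a cycle, or a matching by introducing a crossing. Accordingly, the maximum travelling salesperson problem~\cite{Barvinok} and the search for long noncrossing structures~\cite{Alon,Dumitrescu} have been studied as different problems.

\'Alvarez-Rebollar, Cravioto-Lagos, Mar\'{\i}n, Sol\'e-Pi, and Urrutia~\cite{Rebollar} considered whether the two goals can be met at once. They proved that a configuration due to Villanger (see Tverberg~\cite{Tverberg}) has a noncrossing longest perfect matching. They left the case of paths open, and conjectured that longest cycles on large point sets always cross themselves. Aloupis, Biniaz, Bose, De Carufel, Eppstein, Maheshwari, Odak, Smid, T\'oth, and Valtr~\cite{Aloupis} settled both problems. For every $n$, they gave an $n$-point set whose longest spanning path is unique and noncrossing, and another such set for spanning cycles.

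These examples are delicate. Points on a line are lifted one at a time, each by so little that no earlier decision is affected. No bound on the precision is stated in~\cite{Aloupis}, but with the parameters chosen there, each height is roughly the square of the previous one or less. Scaling to integers gives a grid of side $2^{2^{\Omega(n)}}$. Such grids are sometimes unavoidable in discrete geometry, for example for order types~\cite{GPS} and for disk graphs~\cite{MM}. This suggests the following question.

\begin{question}\label{q:grid}
Must the longest spanning path, or cycle, on a large point set have a crossing if the coordinates are integers bounded by a fixed polynomial in the number of points?
\end{question}

\subsection{Our Contributions}

We show that the answer to Question~\ref{q:grid} is no. Unique and noncrossing longest paths (Theorem~\ref{thm:path}), cycles (Theorem~\ref{thm:cycle}), and perfect matchings (Theorem~\ref{thm:matching}) occur on sets of $n$ points in general position on a grid of side $O(n^{35})$, for every $n$ for which these structures exist. The number of bits per coordinate thus drops from exponential in $n$ to the optimal $\Theta(\log n)$. For even $n$, the same set works for paths and cycles. We do not determine the best exponent.

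The improvement cannot be obtained by tuning the parameters in~\cite{Aloupis}, because the zigzags used there require an exponential grid (Proposition~\ref{prop:zigzag}). We instead place about half of the points near a hyperbola and the others in two clusters at its foci. The path switches between the clusters according to a recursive pattern of logarithmic depth.

Section~\ref{sec:line} describes this pattern, and Section~\ref{sec:plane} transfers it to the plane. Sections~\ref{sec:path}, \ref{sec:cycle}, and~\ref{sec:matching} treat paths, cycles, and matchings. Section~\ref{sec:lower} gives lower bounds.

\subsection{Preliminaries}

All graphs are simple and are drawn with straight edges. We write $|pq|$ for Euclidean distance and $|G|$ for the total edge length of $G$. A graph is \emph{noncrossing} if its edges meet only at common endpoints. It is \emph{$\mu$-separated} if any two edges without a common endpoint are at distance at least $\mu$. A point set is in \emph{general position} if no three of its points are collinear. The \emph{grid of side $N$} is $\{1,\dots,N\}^2$.

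We certify maximality with disks. Given a \emph{radius} $u(p)$ for each vertex $p$ of $G$, put
\[\gap(p,q)=|pq|-u(p)-u(q).\]
For $\mu>0$, we call $u$ a \emph{$\mu$-certificate} for $G$ if every edge has gap at least $0$ and every pair of distinct nonadjacent vertices has gap at most $-\mu$. This is linear programming duality in geometric form, analogous to the disk packings that J\"unger and Pulleyblank~\cite{JP} used for minimization. Bonnet et al.~\cite{Bonnet} constructed families of disks whose disjoint pairs form a cycle. We need, in addition, that this cycle be noncrossing when drawn on the centers.

\begin{lemma}\label{lem:cert}
Let $u$ be a $\mu$-certificate for $G$, and let $G^*$ be $G$ or be obtained from $G$ by deleting an edge of gap $0$. Let $H$ be a graph on the same vertices that has an edge outside $G$ and satisfies $\sum_p\deg_H(p)u(p)\le\sum_p\deg_{G^*}(p)u(p)$. Then $|H|\le|G^*|-\mu$.
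\end{lemma}
\begin{proof}
We have $|H|=\sum_p\deg_H(p)u(p)+\sum_{pq\in E(H)}\gap(p,q)$, and likewise for $G^*$. The graph $G^*$ contains all pairs of positive gap and none of negative gap, whereas $H$ contains a pair of gap at most $-\mu$.
\end{proof}

The next lemma combines the perturbation argument of~\cite[Corollary~1]{Aloupis} with Erd\H{o}s's parabola modulo a prime (see~\cite{Roth}).

\begin{lemma}\label{lem:round}
Let $0<\mu\le1$, and let $G$ be a $\mu$-separated spanning path on a set of $n$ points of diameter $O(1)$. Suppose that every other spanning path has length at most $|G|-\mu$. Then some $n$ points in general position on a grid of side $O(n^2/\mu)$ have a unique longest spanning path, and it is noncrossing. The same holds for spanning cycles and perfect matchings.
\end{lemma}
\begin{proof}
Scale the set by $8n^2/\mu$ and choose a prime $s$ with $n<s\le2n$. Move the $i$th point to a nearest integer point congruent to $(i,i^2)$ modulo $s$. Modulo $s$, the orientation determinant of any three new points is a nonzero Vandermonde determinant, so the new set is in general position.

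Each point moves by less than $2n$. Hence the length of a graph with at most $n$ edges changes by less than $4n^2$, and $G$ remains strictly longest. Edges without a common endpoint remain at distance at least $8n^2-4n>0$. Edges with a common endpoint meet only there, by general position.
\end{proof}

\section{A Recursive Pattern on the Real Line}\label{sec:line}

In this section we solve a problem about quadratic polynomials, which will later stand for distance functions. Let $\|f\|$ be the absolute value of the coefficient of $x^2$ in $f$. Suppose that the indices $0,\dots,m$ are colored red and blue. A \emph{red step} is a pair $(i,j)$ in which $i$ is red and $j$ is the next larger red index. A \emph{blue step} is a pair $(i,j)$ in which $i$ is blue and $j$ is the next smaller blue index.

\begin{lemma}\label{lem:line}
For every $m\ge1$ there are numbers $1\le S=O(m^4)$ and $1\le T=O(m^{17})$, integers $x_1<\dots<x_m$ in $[-S,S]$, a coloring of $0,\dots,m$ with $0$ blue and $m$ red, and polynomials $f_0,\dots,f_m$ of degree at most two, such that the following hold.
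\begin{itemize}
\item[(i)] For every step $(i,j)$ we have $f_j-f_i=w(x-\lambda)(x-\rho)$, with a weight $w\ge1$ and integers $\lambda<\rho$ in $[-S,S]$. The steps of each color have total weight at most $T$.
\item[(ii)] In this notation, $\frac{\lambda+\rho}2\ge x_{i+1}+\frac{\rho-\lambda}{110}$ for a red step, and $\frac{\lambda+\rho}2\le x_i-\frac{\rho-\lambda}{110}$ for a blue step.
\item[(iii)] If $1\le h\le m$, and $i\in\{h-1,h\}$ and $j\notin\{h-1,h\}$ have the same color, then
\[f_i(x_h)-f_j(x_h)\ge\|f_i-f_j\|/2048.\]
\end{itemize}
\end{lemma}
\begin{proof}
A \emph{block of level $k$} is an interval $[o,o+96\cdot16^k]$ with $o$ an integer. Its \emph{local coordinate} is $t=(x-o)/16^k$. The points
\[t=0,\ 19,\ 35,\ 48,\ 61,\ 77,\ 96\]
divide it into six closed intervals, colored red, blue, blue, red, red, blue. Let $\Pi_0$ be empty. Let $\Pi_{k+1}$ consist of a copy of $\Pi_k$, a block of level $k$, and another copy of $\Pi_k$, laid end to end. Reflecting $\Pi_k$ in its midpoint exchanges the colors, so it suffices to study the red intervals.

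The red intervals $[0,19]$, $[48,61]$, and $[61,77]$ of a block have \emph{types} $1$, $2$, and $3$. Put $L=2^{17}$ and
\[Q_1=2000(t+8)(t-47),\qquad Q_2=22(t-47)(t-76),\qquad Q_3=(t-60)(t-95).\]
To an interval of type $s$ in a block of level $k$ we attach the polynomial $g(x)=L^k16^{2k}Q_s(t)$. Thus $\|g\|=L^k\|Q_s\|$. In local coordinates, its roots are at most $55$ apart, and their midpoint lies $1/2$ to the right of the interval. This will give (ii).

By induction, $\Pi_k$ has length at most $7\cdot16^k$, and the leading coefficients of its attached polynomials sum to at most $L^k/64$. Indeed, $2\cdot7+96\le7\cdot16$ and $2/64+2023\le2048=L/64$.

Let $I_1,I_2,\dots$ be the red intervals of $\Pi_k$ from left to right, with polynomials $g_1,g_2,\dots$. We first claim that
\begin{equation}\label{eq:forward}
(g_i+\dots+g_j)(x)\le-\|g_i+\dots+g_j\|/2048\qquad\text{for }i\le j\text{ and }x\in I_i.
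\end{equation}
Put $E(t)=(103-t)^2/64$. We have the following values.
\[
\begin{array}{r|rrrrr}
t&-7&19&48&61&77\\\hline
Q_1&-108000&-1512000&112000&1932000&5100000\\
Q_2&98604&35112&-616&-4620&660\\
Q_3&6834&3116&564&-34&-306\\
\lceil E\rceil&190&111&48&28&11
\end{array}
\]
Let $R_1=[-7,19]$, $R_2=[48,61]$, and $R_3=[61,77]$. The table and convexity give
\begin{equation}\label{eq:table}
Q_s(t)+\dots+Q_{s'}(t)+E(t)\le-1\qquad\text{for }1\le s\le s'\le3\text{ and }t\in R_s.
\end{equation}

We prove \eqref{eq:forward} for $\Pi_{k+1}$, assuming it for $\Pi_k$. If $I_i$ and $I_j$ lie in the same copy of $\Pi_k$, we are done. Otherwise, the induction hypothesis handles the terms from the left copy, if there are any. The remaining terms come from the middle block, with some types $s,\dots,s'$, and possibly from the right copy. Use the local coordinate of the middle block. Then $t\in R_s$, since the left copy lies in $[-7,0]$. Each polynomial $g$ of the right copy has its roots in $[88,103]$, so $g(x)\le\|g\|16^{2k}(103-t)^2$. Hence the right copy contributes at most $L^k16^{2k}E(t)$. By \eqref{eq:table}, the remaining terms sum to at most $-L^k$. Their leading coefficients sum to at most $2048L^k$, which proves \eqref{eq:forward}.

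Put $F_i=g_1+\dots+g_{i-1}$. We next claim that
\begin{equation}\label{eq:top}
F_i(x)-F_j(x)\ge\|F_i-F_j\|/2048\qquad\text{if $x$ is an endpoint of $I_i$ and $x\notin I_j$.}
\end{equation}
For $j>i$ this follows from \eqref{eq:forward}. For $j<i$ we have $F_i-F_j=g_j+\dots+g_{i-1}$. If $l<i$ and $x\notin I_l$, then the local coordinate of $x$ for the block of $I_l$ is at least $48$, $77$, or $96$, according to the type of $I_l$. So $x$ exceeds both roots of $g_l$ by at least $1$, and $g_l(x)\ge\|g_l\|$. The only other possibility is that $l=i-1$ and $x$ is the point $t=61$ of its block. Then $j\le i-2$, and the table shows that $(g_{i-2}+g_{i-1})(x)\ge\|g_{i-2}+g_{i-1}\|$. This proves \eqref{eq:top}.

It remains to cut out a piece of the right size. Take the least $k\ge2$ with $6(2^k-1)\ge m+6$, and let $\Pi_k$ start at $0$. Set $S=8\cdot16^k$ and $T=L^k$. Since $2^k=O(m)$, these have the required size. The pattern has $6(2^k-1)$ intervals, and the blue ones are at positions congruent to $0$, $2$, or $3$ modulo $6$. Choose consecutive intervals $J_0,\dots,J_m$, with $J_m$ in the last block at the following position.
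\[
\begin{array}{c|cccccc}
m\bmod6&1&2&3&4&5&0\\\hline
\text{position of }J_m&1&4&5&4&5&2
\end{array}
\]
Then $J_0$ is blue. Let $x_h$ be the common endpoint of $J_{h-1}$ and $J_h$, and give $i$ the color of $J_i$. If $J_i=I_l$, put $f_i=F_l$. Define the polynomials of blue intervals by reflection in the midpoint of $\Pi_k$. Properties (i) and (ii) hold by construction, and (iii) is \eqref{eq:top}. Also, $m$ is red unless $6$ divides $m$.

If $6$ divides $m$, then $J_{m-1}=I_l$ has type $1$. We recolor $m$ red and put $f_m=F_{l+1}$. No $x_h$ lies in $I_{l+1}$, so the only new case to check is (iii) with $i=h=m$. There $f_m-f_j$ is a sum of consecutive polynomials ending with $g_{l-1}+g_l$. The last two blocks have levels $1$ and $0$, and so
\[(g_{l-1}+g_l)(x_m)=595\cdot35\,L-1512000\ge L+2000=\|g_{l-1}+g_l\|.\]
Every earlier term $g$ satisfies $g(x_m)\ge\|g\|$, as before.
\end{proof}

\section{From the Line to the Plane}\label{sec:plane}

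All of our point sets come from small examples by one operation. A \emph{frame} is a noncrossing path or cycle with positive radii $u$ and three consecutive noncollinear vertices $a,b,c$, where $a$ and $c$ are nonadjacent, such that the following hold.
\begin{itemize}
\item[(F1)] Edges have nonnegative gap, and nonadjacent pairs have negative gap. Every edge incident to $a$ or $c$ has gap $0$.
\item[(F2)] If $a$ has a neighbor $a'\ne b$, then $a'$ and $c$ lie strictly on opposite sides of the line $ab$. If $c$ has a neighbor $c'\ne b$, then $c'$ and $a$ lie strictly on the same side of the line $bc$.
\end{itemize}

\begin{lemma}\label{lem:expand}
Fix a frame. For every $m\ge1$, we can replace its subpath $c,b,a$ by a path
\[c=p_0,\ q_1,\ p_1,\ q_2,\ \dots,\ q_m,\ p_m=a\]
and assign radii $u(p_i)\ge\min\{u(a),u(c)\}$ and $u(q_h)\ge u(b)-1$ to the new vertices, so that the resulting graph has diameter $O(1)$ as a point set, is $\mu$-separated, and has $u$ as a $\mu$-certificate. Here $\mu\le1$ and $\mu=\Omega(m^{-33})$.
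\end{lemma}

\subsection{Expanding a Frame: An Overview}

The disk at $b$ touches the disks at $a$ and $c$. The centers of all disks that touch both of them externally form a branch of a hyperbola (a line if $u(a)=u(c)$). We place $q_1,\dots,q_m$ near this curve, spaced like $x_1,\dots,x_m$. Red points $p_i$ go near $a$ and blue ones near $c$. We arrange each cluster so that, along the curve, the distance to the disk at $p_i$ behaves like $f_i$. By Lemma~\ref{lem:line}(iii), the neighbors of $q_h$ then have the farthest disks of their color, which yields the certificate.

A step with roots $\lambda,\rho$ becomes a displacement in the direction halfway between the directions corresponding to $\lambda$ and $\rho$. By Lemma~\ref{lem:line}(ii), each point of a cluster therefore lies just beside the edges of the preceding points, as in Villanger's configuration. This prevents crossings within a color. Edges of different colors approach the curve from opposite sides.

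\subsection{Expanding a Frame: Details}

We now prove Lemma~\ref{lem:expand}, using the objects of Lemma~\ref{lem:line}. We first choose a small constant $\delta>0$ depending on the frame, and then a small constant $\eta>0$ depending on the frame and $\delta$. Put $\epsilon=\eta/S^2$. Constants in $O(\cdot)$ and $\Omega(\cdot)$ may depend on the frame and $\delta$, but not on $m$ or $\eta$.

\paragraph{The curve.}
Let the incircle of the triangle $abc$ have radius $r_0$ and touch $ac$ at $o$. For $x\in[-S,S]$, put $r(x)=r_0+\delta x/S$. Let $b(x)$ be the apex, on the side of $b$, of the triangle with base $ac$ whose incircle has radius $r(x)$ and touches $ac$ at $o$. For small $\delta$, these points exist and are as close to $b$ as we wish. The two tangent segments from a point to a circle have equal length, so
\begin{equation}\label{eq:hyperbola}
|a\,b(x)|-|c\,b(x)|=|ao|-|co|=|ab|-|cb|=u(a)-u(c).
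\end{equation}
At $z\in\{a,c\}$, measure angles from the ray $zo$, turning towards $b$, and let $e_z(\psi)$ be the unit vector with angle $\psi$. With $\tau_z=|zo|$, the point $b(x)$ is seen from $z$ at angle
\[\Psi_z(x)=2\arctan\bigl(r(x)/\tau_z\bigr).\]
We use $z=a$ for red indices and $z=c$ for blue ones, and drop the subscript when it is clear. We take $\delta$ so small that $\Psi$ varies by less than $\pi/4$.

For a step $(i,j)$ with roots $\lambda,\rho$, define
\[\phi=\frac{\Psi(\lambda)+\Psi(\rho)}2,\qquad\omega=\frac{\Psi(\rho)-\Psi(\lambda)}2,\qquad\kappa=\frac{\sqrt{(\tau^2+r(\lambda)^2)(\tau^2+r(\rho)^2)}}{2\tau^2}.\]
Note that $\kappa=\Theta(1)$. The subtraction formula for the sine gives
\[\sin\frac{\Psi(x)-\Psi(y)}2=\frac{\tau\,(r(x)-r(y))}{\sqrt{(\tau^2+r(x)^2)(\tau^2+r(y)^2)}}.\]
Multiplying the cases $y=\lambda$ and $y=\rho$, we obtain
\begin{equation}\label{eq:identity}
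\kappa\bigl(\cos\omega-\cos(\Psi(x)-\phi)\bigr)=\frac{\delta^2(x-\lambda)(x-\rho)}{S^2(\tau^2+r(x)^2)}.
\end{equation}

There are $C_1,C_2>0$, depending only on the frame, with $\Psi'\ge C_1\delta/S$ and $|\Psi''|\le C_2\delta^2/S^2$. Since $\rho-\lambda\le2S$, Taylor's theorem shows that $\phi$ differs from $\Psi(\frac{\lambda+\rho}2)$ by at most $C_2\delta^2(\rho-\lambda)/S$. For a red step, Lemma~\ref{lem:line}(ii) gives $\Psi(\frac{\lambda+\rho}2)-\Psi(x_{i+1})\ge C_1\delta(\rho-\lambda)/(110S)$, and blue steps are symmetric. Thus, for small $\delta$,
\begin{equation}\label{eq:direction}
\phi\ge\Psi_a(x_{i+1})+\Omega(1/S)\ \text{ for red steps},\qquad\phi\le\Psi_c(x_i)-\Omega(1/S)\ \text{ for blue steps}.
\end{equation}

\paragraph{The points $p_i$.}
The red steps form a chain ending at $m$, and the blue steps form a chain ending at $0$. Starting from $p_m=a$ and $p_0=c$, we can therefore define all points $p_i$ and their radii by requiring, for each step $(i,j)$ of weight $w$, that
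\[p_j-p_i=\frac{\epsilon w\kappa}{T}\,e(\phi),\qquad u(p_i)-u(p_j)=\frac{\epsilon w\kappa}{T}\cos\omega.\]
By Lemma~\ref{lem:line}(i), we have $|p_iz|=O(\epsilon)$ and $0\le u(p_i)-u(z)=O(\epsilon)$.

Put $\gamma_i(q)=|p_iq|-u(p_i)$. Suppose that $q$ is at distance $\Omega(1)$ from $z$ and is seen from $z$ at angle $\psi+O(\epsilon)$. Within distance $O(\epsilon)$ of $z$, the gradient of $p\mapsto|pq|$ is $-e(\psi)+O(\epsilon)$. Hence each step satisfies
\begin{equation}\label{eq:step}
\gamma_j(q)-\gamma_i(q)=\frac{\epsilon w\kappa}{T}\bigl(\cos\omega-\cos(\psi-\phi)+O(\epsilon)\bigr).
\end{equation}
Now let $i\ne j$ be any indices of the same color, and let $q$ be within $O(\epsilon)$ of $b(x_h)$. The steps between $i$ and $j$ have total weight $\|f_i-f_j\|\ge1$. Summing \eqref{eq:step} and using \eqref{eq:identity}, we get
\[\gamma_i(q)-\gamma_j(q)=\frac{\epsilon}{TS^2}\left(\frac{\delta^2\bigl(f_i(x_h)-f_j(x_h)\bigr)}{\tau^2+r(x_h)^2}+O\bigl(\eta\|f_i-f_j\|\bigr)\right).\]
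For small $\eta$, Lemma~\ref{lem:line}(iii) therefore yields
\begin{equation}\label{eq:margin}
\gamma_i(q)-\gamma_j(q)\ge\Omega\Bigl(\frac{\epsilon}{TS^2}\Bigr)\quad\text{if $i\in\{h-1,h\}$ and $j\notin\{h-1,h\}$ have the same color.}
\end{equation}

\paragraph{The points $q_h$.}
Each red function $\gamma_i$ is everywhere within $O(\epsilon)$ of $\gamma_m$, and each blue one is within $O(\epsilon)$ of $\gamma_0$. By \eqref{eq:hyperbola}, the function $\gamma_m-\gamma_0$ vanishes at $b(x_h)$. Its gradient $v$ at $b$ is nonzero because $a,b,c$ are not collinear, so its derivative along $v$ is at least a positive constant near $b$. Hence there is a constant $C$ such that, at $b(x_h)+C\epsilon v$, every red function exceeds every blue one by at least $\epsilon$, and the reverse holds at $b(x_h)-C\epsilon v$.

If $h-1$ and $h$ are both red, let $q_h$ be the first of these two points. If both are blue, let it be the second. Otherwise, the intermediate value theorem gives a point $q_h$ on the segment between them with $\gamma_{h-1}(q_h)=\gamma_h(q_h)$. In every case, put
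\[u(q_h)=\min\{\gamma_{h-1}(q_h),\gamma_h(q_h)\}.\]
For small $\delta$ and $\eta$, each new vertex is as close as we wish, in position and radius, to the corresponding vertex $a$, $b$, or $c$. This gives the stated bounds on the radii and the diameter.

\paragraph{The certificate.}
The new edges have nonnegative gap by the definition of $u(q_h)$, and the other edges are unchanged. There are three kinds of nonadjacent pairs.
\begin{itemize}
\item Consider $p_j$ and $q_h$ with $j\notin\{h-1,h\}$. If $h-1$ or $h$ has the color of $j$, then $u(q_h)=\gamma_i(q_h)$ for some $i\in\{h-1,h\}$ of that color. By \eqref{eq:margin}, the gap is at most $-\Omega(\epsilon/(TS^2))$. Otherwise it is at most $-\epsilon$, by the choice of $q_h$.
\item Consider $a'$ and a red point $p_i\ne a$. By (F2), $a'$ is not on the line $ab$. So for small $\delta$, the term $\cos\omega-\cos(\psi-\phi)$ in \eqref{eq:step} with $q=a'$ is at least a positive constant. Every red step thus increases the gap to $a'$ by $\Omega(\epsilon/T)$. Since $\gap(a,a')=0$, we get $\gap(p_i,a')\le-\Omega(\epsilon/T)$. The same argument applies to $c'$ and the blue points.
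\item Every other pair corresponds to two nonadjacent vertices of the frame, or to one vertex of the frame taken twice. By (F1) and the positivity of the radii, its gap is at most $-\Omega(1)$.
\end{itemize}

\paragraph{Separation.}
Give each edge $p_iq_h$ the color of $i$. There are four kinds of pairs of edges without a common endpoint. In the first three we use that $\epsilon\le\eta/S$.
\begin{itemize}
\item Consider red edges $p_iq_h$ and $p_jq_l$ with $i<j$, so that $h<l$. Let $\ell$ be the line directed from $p_i$ to $q_h$. Its angle is $\Psi_a(x_h)+O(\epsilon)$. Call the side of larger angles \emph{positive}. The vector $q_l-p_i$ has angle $\Psi_a(x_l)+O(\epsilon)$, so $q_l$ is on the positive side, at distance $\Omega(1/S)$ from $\ell$. By \eqref{eq:direction}, the angle of every step between $i$ and $j$ exceeds that of $\ell$ by $\Omega(1/S)$ and by less than $\pi/2$. So $p_j$ is also on the positive side, at distance $\Omega(\epsilon/(TS))$. For blue edges, take $i>j$ and use the negative side.
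\item Consider a red edge $p_iq_h$ with $i\ne m$, and the edge $aa'$. As above, $a=p_m$ is on the positive side of $\ell$, at distance $\Omega(\epsilon/(TS))$. The line $\ell$ is close to the line $ab$, whose negative side contains $c$. By (F2), $a'$ is on the positive side of $\ell$, at distance $\Omega(1)$. Likewise, for a blue edge and $cc'$, both $c$ and $c'$ lie on the negative side, which is the side of $a$, with the same bounds.
\item Consider a red edge at $q_h$ and a blue edge at $q_l$, where $h\ne l$. They are within $O(\epsilon)$ of the segments $a\,b(x_h)$ and $c\,b(x_l)$. If $h<l$, then $0<\Psi_c(x_h)\le\Psi_c(x_l)-\Omega(1/S)$. Hence $a$ and $b(x_h)$ lie on the same side of the line $c\,b(x_l)$, at distance $\Omega(1/S)$. If $h>l$, exchange the roles of $a$ and $c$. The edges are thus at distance $\Omega(1/S)$.
\item Every other pair is close to two disjoint edges of the frame, and so has distance $\Omega(1)$.
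\end{itemize}

All of these margins are $\Omega(\epsilon/(TS^2))=\Omega(\eta/(TS^4))$. We now fix $\eta$. Since $TS^4=O(m^{33})$, Lemma~\ref{lem:expand} follows.\qed

\section{Noncrossing Longest Paths}\label{sec:path}

To control the endpoints of a longest path, we choose frames in which the intended endpoints have the two smallest radii. The following theorem is trivial for $n\le2$, and we prove the other cases according to parity.

\begin{theorem}\label{thm:path}
For every $n\ge1$, a grid of side $O(n^{35})$ contains $n$ points in general position that have exactly one longest spanning path, and this path is noncrossing.
\end{theorem}

\subsection{A Path with an Even Number of Points}\label{sec:even}

Let $n=2m+2$. Consider the cycle $a,b,c,d$ with the following vertices and radii.
\[
\begin{array}{c|cccc}
&a&b&c&d\\\hline
\text{position}&(0,0)&(-135,72)&(19,0)&(-16,-12)\\
\text{radius}&11&142&28&9
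\end{array}
\]
It is noncrossing, since $b$ and $d$ lie on opposite sides of the line $ac$. Its edges have lengths $153$, $170$, $37$, and $20$, so they all have gap $0$. Moreover, $|ac|=19<39$ and $|bd|=\sqrt{21217}<151$. The line $ab$ is $8x+15y=0$, and it separates $c$ from $d$. The line $bc$ is $36x+77y=684$, and both $a$ and $d$ lie below it. Thus we have a frame, with $a'=c'=d$.

Lemma~\ref{lem:expand} gives a cycle $G$ on $n$ points. Let $G^*=G-ad$, and let $H$ be any other spanning path. For a spanning path with endpoints $s,t$, the sum in Lemma~\ref{lem:cert} is $2\sum_pu(p)-u(s)-u(t)$. All radii other than $u(d)$ are at least $u(a)=11$, so $G^*$ maximizes this sum. If $H$ has an edge outside $G$, then $|H|\le|G^*|-\mu$ by Lemma~\ref{lem:cert}. Otherwise $H$ arises from $G$ by deleting an edge other than $ad$. That edge is $cd$ or joins two vertices of radius at least $11$, so its length is at least $22=|ad|+2$. Again $|H|\le|G^*|-\mu$. Lemma~\ref{lem:round} now gives a grid of side $O(n^2/\mu)=O(n^{35})$.

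\subsection{A Path with an Odd Number of Points}

Let $n=2m+1$. The path with vertices $a=(-5,0)$, $b=(0,12)$, $c=(5,0)$ and radii $6$, $7$, $6$ is a frame, because $|ab|=|bc|=13$ and $|ac|=10<12$. Lemma~\ref{lem:expand} gives a path $G$ on $n$ points whose endpoints have radius $6$, while all radii are at least $6$. Every other spanning path has an edge outside $G$, so by Lemma~\ref{lem:cert} it is shorter by at least $\mu$. Lemma~\ref{lem:round} completes the proof of Theorem~\ref{thm:path}.\qed

\section{Noncrossing Longest Cycles}\label{sec:cycle}

\begin{theorem}\label{thm:cycle}
For every $n\ge3$, a grid of side $O(n^{35})$ contains $n$ points in general position that have exactly one longest spanning cycle, and this cycle is noncrossing. For even $n$, the same points also have exactly one longest spanning path, which is the cycle minus an edge.
\end{theorem}

The case $n=3$ is trivial. All spanning cycles have the same degrees, so by Lemma~\ref{lem:cert} a cycle with a $\mu$-certificate is longer than every other spanning cycle by at least $\mu$. In view of Lemmas~\ref{lem:round} and~\ref{lem:expand}, we only need frames that are cycles on four and on five vertices.

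\subsection{A Cycle with an Even Number of Points}

We use the cycle $G$ of Section~\ref{sec:even}. The rounding in Lemma~\ref{lem:round} depends only on the points and on $\mu$. It therefore produces one point set for both $G$ and $G-ad$.

\subsection{A Cycle with an Odd Number of Points}

Let $n=2m+3$. Consider the cycle $a,b,c,c',a'$ given by
\[
\begin{array}{c|ccccc}
&a&b&c&c'&a'\\\hline
\text{position}&(0,0)&(-16,12)&(19,0)&(0,2)&(1,-20)\\
\text{radius}&1.5&18.5&18.5&\sqrt{365}-18.5&\sqrt{401}-1.5
\end{array}
\]
Here $0.6<u(c')<0.7$ and $18.5<u(a')<18.6$. The edges $a'a$, $ab$, $bc$, and $cc'$ have gap $0$. The edge $c'a'$ has length greater than $22$, so its gap is positive. The five nonadjacent pairs have negative gaps, because
\begin{gather*}
|ac|=19<20,\qquad|ac'|=2<2.1,\qquad|bc'|=\sqrt{356}<19.1,\\
|ba'|=\sqrt{1313}<37,\qquad|ca'|=\sqrt{724}<37.
\end{gather*}
This proves (F1).

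The line $ab$ is $3x+4y=0$, with $c,c'$ above it and $a'$ below it. The line $bc$ is $12x+35y=228$, with $a,a',c'$ below it. This proves (F2). It also shows that $ab$ misses $cc'$, and that $bc$ misses $c'a'$ and $a'a$. The edges $ab$ and $c'a'$ lie on opposite sides of the $y$-axis and touch it at different points. The same holds for $cc'$ and $a'a$ with respect to the $x$-axis. No two consecutive edges are collinear. Hence the cycle is noncrossing and is a frame, which completes the proof of Theorem~\ref{thm:cycle}.\qed

\section{Noncrossing Longest Matchings}\label{sec:matching}

A certificate for a graph restricts to a certificate for each induced subgraph. This gives a polynomial-grid version of the results on matchings in~\cite{Aloupis,Rebollar}.

\begin{theorem}\label{thm:matching}
For every even $n\ge2$, a grid of side $O(n^{35})$ contains $n$ points in general position that have exactly one longest perfect matching, and this matching is noncrossing.
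\end{theorem}
\begin{proof}
Take the cycle of Section~\ref{sec:even} on $2n$ points, before rounding, and keep only the endpoints of every fourth edge. These $n$ points induce a $\mu$-separated perfect matching with a $\mu$-certificate, where $\mu=\Omega(n^{-33})$. Apply Lemmas~\ref{lem:cert} and~\ref{lem:round}.
\end{proof}

\section{Some Lower Bounds on the Grid Size}\label{sec:lower}

A grid that contains $n$ points has side at least $\sqrt n$, and at least $n/2$ if they are in general position. Thus $O(\log n)$ bits per coordinate is optimal in Theorems~\ref{thm:path}--\ref{thm:matching}. The best exponent in these theorems lies between $1$ and $35$, and we leave its value open.

We finish by showing why a different shape of path was needed. A path $v_0,\dots,v_k$ is a \emph{widening zigzag} if its $y$-coordinates strictly decrease, its edges point alternately left and right, and their horizontal extents strictly increase. The even paths and even cycles of~\cite{Aloupis} contain widening zigzags with $\Omega(n)$ edges.

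\begin{proposition}\label{prop:zigzag}
If a longest spanning path or cycle on a subset of the grid of side $N$ contains a widening zigzag with $k\ge4$ edges, then $N\ge2^{(k-3)/2}$.
\end{proposition}
\begin{proof}
Let $w_i,h_i\in[1,N]$ be the horizontal and vertical extents of $e_i=v_{i-1}v_i$. Fix $1\le i\le k-3$, and assume by symmetry that $e_i$ points to the right. The $x$-range of $e_i$ is contained in that of $e_{i+3}$, so $e_i$ lies strictly above the line of $e_{i+3}$. Also, $v_{i+3}$ lies strictly below the line of $e_i$.

If $v_{i+2}$ were strictly below that line too, then $v_{i-1}v_iv_{i+2}v_{i+3}$ would be a convex quadrilateral. Reversing the subpath $v_i,v_{i+1},v_{i+2}$ would replace two of its sides by its diagonals and increase the length, as in~\cite[Observation~1]{Aloupis}. So $v_{i+2}$ lies on or above the line of $e_i$, which gives
\[h_{i+1}<h_{i+1}+h_{i+2}\le\frac{h_i}{w_i}(w_{i+2}-w_{i+1})\le\frac{h_i}{w_i}\cdot\frac{w_{i+2}^2}{4w_{i+1}}.\]
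Hence $\Phi_i=h_i/(w_iw_{i+1}^2)$ satisfies $\Phi_{i+1}\le\Phi_i/4$. Since $\Phi_1\le N$ and $\Phi_{k-2}\ge N^{-3}$, we obtain $N^4\ge4^{k-3}$.
\end{proof}

\end{document}
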